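\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb,hyperref}

\title{Cyclic Orderings of Disjoint Bases in Binary and Graphic Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\rk}{\operatorname{rk}}

\newcommand{\ssection}[1]{%
  \section[#1]{\centering\normalfont\scshape #1}}
\newcommand{\ssubsection}[1]{%
  \subsection[#1]{\raggedright\normalfont\itshape #1}}

\begin{document}

\maketitle

\begin{abstract}
We disprove the conjecture of B\'erczi, J\'anosik and M\'atrav\"olgyi that a matroid partitioned into $k$ bases has a cyclic ordering in which these bases are intervals. There are binary counterexamples for every $k \geq 62$, and simple graphs that are counterexamples for every $k \geq 2304$. We also prove the conjecture for graphs with no $K_4$ minor, and determine which lattice path matroids have cyclic orderings.
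\end{abstract}

\ssection{Introduction}

A cyclic ordering of a matroid of rank $r$ places its elements around a circle so that any $r$ consecutive elements form a basis. Gabow \cite{gabow} asked whether a union of two disjoint bases always has a cyclic ordering in which the two bases are intervals. This is known for graphic matroids \cite{cm, kum}, for sparse paving matroids \cite{bonin}, and for regular matroids \cite{bms}. Van den Heuvel and Thomass\'e \cite{ht} raised the extension to $k$ bases, observing that nothing was known for $k \geq 3$, even for graphs. B\'erczi, J\'anosik and M\'atrav\"olgyi \cite{bjm} conjectured that the extension holds for every $k$, and proved it for split matroids. Larson's recent counterexample \cite{larson} concerns a different exchange conjecture, due to White.

In \cite{schweig}, Schweig studied the ways of writing a fixed monomial as a product of bases of a lattice path matroid. He used a linear order to direct a graph of local moves. He then showed that this acyclic graph has only one sink, the thin vertex, by reconstructing that vertex one column at a time. Our argument loosely resembles both steps, but produces an obstruction. We build a sequence of bases for which a coordinate-by-coordinate argument reduces every admissible ordering to a single linear order of a grid. That order matters only through the acyclic orientation it induces, and removing sinks shows that there are too few such orientations to meet all the conditions we impose.

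Theorem \ref{main} disproves the conjecture of \cite{bjm} with binary matroids. Theorem \ref{graphs} does the same with simple graphs, so the two-basis theorem for graphs does not extend to arbitrarily many bases. In the last section we use thin families to order lattice path matroids. Our counterexamples are large and are obtained by counting. They do not decide Gabow's original question, the cases $3 \leq k \leq 61$, or the weaker form of the problem in which the bases need not be intervals.

\ssection{Preliminaries}

Our matroid terminology follows \cite{oxley}. Vector spaces are finite-dimensional and over $\F$, and $[n]$ denotes $\{1, 2, \ldots, n\}$.

\begin{definition}
A \emph{cyclic ordering} of a matroid of rank $r$ is a circular arrangement of its ground set in which every $r$ consecutive elements form a basis. We call these sets of $r$ consecutive elements the \emph{windows} of the ordering.
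\end{definition}

\begin{conjecture}[B\'erczi, J\'anosik and M\'atrav\"olgyi \cite{bjm}]\label{conj}
If the ground set of a matroid is partitioned into bases $B_1, B_2, \ldots, B_k$, then the matroid has a cyclic ordering in which each $B_i$ is an interval.
\end{conjecture}

The case $k = 2$ is Gabow's question. Note that the conjecture allows the $k$ intervals to appear around the circle in any order.

\ssubsection{Tours}

A \emph{tour} of length $k$ in a vector space $U$ is a sequence $\T = (B_1, \ldots, B_k)$ of bases of $U$, with indices read modulo $k$. It determines a binary matroid $M(\T)$ on the disjoint union of the $B_i$. A vector belonging to several of the bases gives several parallel elements of $M(\T)$.

A \emph{labeling} of a basis $B$ is an injective map $B \rightarrow \mathbb{Z}$. Given labelings $\lambda$ of $B$ and $\lambda'$ of $B'$, and an integer $j$, let $W_j$ be the list consisting of the vectors $b \in B$ with $\lambda(b) > j$ and the vectors $b' \in B'$ with $\lambda'(b') \leq j$. We say the pair $(\lambda, \lambda')$ is \emph{compatible} if $\lambda$ and $\lambda'$ have the same image and every $W_j$ is a basis of $U$. In particular, no $W_j$ may repeat a vector.

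\begin{definition}
A \emph{schedule} for the tour $(B_1, \ldots, B_k)$ is a choice of a labeling $\lambda_i$ of each $B_i$ such that $(\lambda_i, \lambda_{i+1})$ is compatible for every $i$ modulo $k$.
\end{definition}

Suppose we list $B_1, \ldots, B_k$ around a circle, each in the order of its labels. The windows are then exactly the lists $W_j$ belonging to the pairs $(\lambda_i, \lambda_{i+1})$. Thus $\T$ has a schedule if and only if $M(\T)$ has a cyclic ordering in which $B_1, \ldots, B_k$ appear as intervals \emph{in that order}.

If $U = U_1 \oplus \cdots \oplus U_m$, call a basis of $U$ \emph{adapted} when each of its vectors lies in one of the summands.

\begin{lemma}\label{split}
Let $(\lambda, \lambda')$ be a compatible pair of labelings of adapted bases $B$ and $B'$. Then the two vectors carrying any given label lie in the same summand. Moreover, for each $s$, the restrictions of $\lambda$ and $\lambda'$ to $B \cap U_s$ and $B' \cap U_s$ form a compatible pair in $U_s$.
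\end{lemma}

\begin{proof}
Every $W_j$ is an adapted basis, so its vectors in $U_s$ form a basis of $U_s$. In particular, their number does not depend on $j$. If $j$ is a label, we pass from $W_{j-1}$ to $W_j$ by replacing the vector of $B$ labeled $j$ with the vector of $B'$ labeled $j$. These two vectors must therefore lie in the same summand. Hence the two restrictions have the same image, and the lists they define are the bases $W_j \cap U_s$.
\end{proof}

Call a tour in a coordinate space $\F^X$ \emph{graphic} if each of its vectors has at most two nonzero coordinates. Adjoin a vertex $0$ to $X$, and identify $e_u$ with the edge $0u$ and $e_u + e_v$ with the edge $uv$. The bases of a graphic tour then become spanning trees, and $M(\T)$ becomes the cycle matroid of their disjoint union.

The next theorem removes the freedom to rearrange the intervals.

\begin{theorem}\label{reduce}
Suppose some tour of length $k_0$ has no schedule. Then for every $k \geq k_0$, Conjecture \ref{conj} fails for a binary matroid partitioned into $k$ bases. If the tour is graphic, this matroid can be taken to be graphic.
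\end{theorem}

\begin{proof}
Apply Lemma \ref{split} to the one-dimensional summands spanned by the vectors of a basis. It shows that two compatible labelings of the same basis are equal. So if we lengthen a tour by repeating one of its bases consecutively, any schedule for the longer tour gives one for the shorter. We thus have a tour $(B_1, \ldots, B_k)$, in some space $U$, with no schedule.

For each permutation $\pi$ of $[k]$, take a copy $U^\pi$ of $U$, and write $B_i^\pi$ for the copy of $B_i$ in it. The sets
\[
\widehat{B}_i = \bigcup_\pi B^\pi_{\pi(i)}, \qquad i \in [k],
\]
are adapted bases of $\bigoplus_\pi U^\pi$. Suppose the matroid on their disjoint union has a cyclic ordering in which they appear as intervals, say in the order $\widehat{B}_{\tau(1)}, \ldots, \widehat{B}_{\tau(k)}$. This ordering gives a schedule for the tour $(\widehat{B}_{\tau(1)}, \ldots, \widehat{B}_{\tau(k)})$. By Lemma \ref{split}, its restriction to the summand with $\pi = \tau^{-1}$ is a schedule for a copy of $(B_1, \ldots, B_k)$, a contradiction.

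Neither step changes the number of nonzero coordinates of a vector, which gives the last statement.
\end{proof}

\ssubsection{Acyclic orientations}

A linear order on the vertices of a graph induces an acyclic orientation, in which each edge points to its smaller end. We need the following well-known bound (see \cite{ks}).

\begin{lemma}\label{sinks}
A simple graph with $N$ vertices and maximum degree $\Delta$ has at most $(\Delta+1)^N$ acyclic orientations.
\end{lemma}

\begin{proof}
It suffices to show that an acyclic orientation is determined by its outdegrees. A finite acyclic directed graph has a sink $v$, which can be recognized by its outdegree $0$. All edges at $v$ point to $v$. Deleting $v$ lowers the outdegree of each of its neighbors by one, and induction determines the remaining edges.
\end{proof}

\ssection{Binary matroids}

Our main result is the following.

\begin{theorem}\label{main}
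For every $k \geq 62$, there is a binary matroid whose ground set is partitioned into bases $B_1, \ldots, B_k$ and which has no cyclic ordering in which every $B_i$ is an interval.
\end{theorem}

By Theorem \ref{reduce}, we only need one tour of length $62$ without a schedule. We will assemble it from many copies of a small tour, which does have schedules but places a restriction on them.

Fix a tour $\Sm = (S_1, \ldots, S_\ell)$ in $\F^\rho$ whose first basis $S_1$ is the standard basis $\{e_1, \ldots, e_\rho\}$.

\begin{definition}
A linear order $\prec$ on $[\rho]$ is \emph{forbidden} for $\Sm$ if no schedule $(\lambda_1, \ldots, \lambda_\ell)$ for $\Sm$ satisfies $\lambda_1(e_u) < \lambda_1(e_v)$ whenever $u \prec v$.
\end{definition}

Let $d$ be a positive integer, let $X$ be the grid $[\rho]^d$, and let $U = \F^X$. We identify $X$ with the standard basis of $U$. A \emph{line in direction $i$} is a set of $\rho$ points of $X$ that agree in every coordinate except the $i^{th}$. Write $U_L$ for the span of a line $L$. For each fixed $i$, the space $U$ is the direct sum of the spaces $U_L$, where $L$ runs over the lines in direction $i$.

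Now choose a bijection $\phi_L : [\rho] \rightarrow L$ for every line $L$, and use the same symbol for the resulting isomorphism $\F^\rho \rightarrow U_L$. For $i \in [d]$ and $t \in [\ell]$, set
\[
C_{i,t} = \bigcup_L \phi_L(S_t),
\]
where the union is over the lines in direction $i$. Each $C_{i,t}$ is a basis of $U$, and $C_{i,1} = X$ for every $i$. We obtain a tour of length $\ell d$:
\[
\T_\phi = (C_{1,1}, \ldots, C_{1,\ell}, \ C_{2,1}, \ldots, C_{2,\ell}, \ \ldots, \ C_{d,1}, \ldots, C_{d,\ell}).
\]
Informally, the $i^{th}$ stage of $\T_\phi$ runs a copy of $\Sm$ on every line in direction $i$. If $\Sm$ is graphic, then so is $\T_\phi$.

Say that a linear order on $X$ \emph{fails} on a line $L$ if its restriction to $L$, pulled back by $\phi_L$, is forbidden for $\Sm$. Proposition \ref{rigid} and Lemma \ref{count} will show that $\phi$ can be chosen so that $\T_\phi$ has no schedule.

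\begin{proposition}\label{rigid}
If $\T_\phi$ has a schedule, then there is a linear order on $X$ that fails on no line.
\end{proposition}

\begin{proof}
Fix a schedule, and let $\mu_i$ be its labeling of $C_{i,1} = X$. We set $C_{d+1,1} = C_{1,1}$ and $\mu_{d+1} = \mu_1$. We first show that all the $\mu_i$ are equal.

Let $j$ be a label, and let $x^i$ be the point of $X$ with $\mu_i(x^i) = j$. The consecutive bases
\begin{equation}\label{stage}
C_{i,1}, \ C_{i,2}, \ \ldots, \ C_{i,\ell}, \ C_{i+1,1}
\end{equation}
are all adapted to the decomposition of $U$ given by the lines in direction $i$. Applying Lemma \ref{split} to each consecutive pair, we see that $x^i$ and $x^{i+1}$ lie on a common line in direction $i$. Thus, along the closed sequence $x^1, x^2, \ldots, x^{d+1} = x^1$, the $i^{th}$ coordinate can change only at the $i^{th}$ step. Since it must return to its initial value, it does not change at that step either. Hence $x^i = x^{i+1}$ for every $i$. As $j$ was arbitrary, the $\mu_i$ are all equal to one labeling $\mu$.

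Order $X$ by $\mu$, and let $L$ be a line in direction $i$. By Lemma \ref{split}, the labelings of the bases \eqref{stage} restrict to labelings of
\[
\phi_L(S_1), \ \phi_L(S_2), \ \ldots, \ \phi_L(S_\ell), \ \phi_L(S_1)
\]
in which each consecutive pair is compatible. The first and the last of these labelings are both the restriction of $\mu$ to $L$. Pulling back by $\phi_L$ therefore gives a schedule for $\Sm$, so our order does not fail on $L$.
\end{proof}

The idea of placing an ordered pattern at random on each edge of a hypergraph goes back to Ne\v{s}et\v{r}il and R\"odl \cite{nr}. The grid has too few lines for a union bound over all of its linear orders, so we count acyclic orientations instead.

\begin{lemma}\label{count}
Suppose at least a fraction $p$ of the $\rho!$ linear orders on $[\rho]$ are forbidden for $\Sm$, and that
\begin{equation}\label{ineq}
\big((\rho - 1)d + 1\big)\,(1-p)^{d/\rho} < 1.
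\end{equation}
Then the bijections $\phi_L$ can be chosen so that every linear order on $X$ fails on some line. For this choice, $\T_\phi$ has no schedule.
\end{lemma}

\begin{proof}
Let $N = \rho^d$, and let $H$ be the graph on $X$ in which two points are adjacent when they lie on a common line. Every vertex of $H$ has degree $(\rho-1)d$, and there are $dN/\rho$ lines. Each line is a clique of $H$, so an acyclic orientation of $H$ determines a linear order on each line. Two linear orders on $X$ that induce the same orientation therefore fail on the same lines.

Choose the $\phi_L$ independently and uniformly at random, and fix an acyclic orientation of $H$. For each line $L$, the pullback of its order by $\phi_L$ is a uniformly random order on $[\rho]$, and these pullbacks are independent. The probability that none of them is forbidden is at most $(1-p)^{dN/\rho}$. By Lemma \ref{sinks}, the probability that this happens for at least one acyclic orientation is at most
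\[
\big((\rho - 1)d + 1\big)^N (1-p)^{dN/\rho},
\]
which is less than $1$ by \eqref{ineq}. This proves the first statement, and the second follows from Proposition \ref{rigid}.
\end{proof}

It remains to supply the small tour. We use the classical pair of bases of $M(K_4)$ that admits no bijection of symmetric exchanges (see \cite{brualdi}).

\begin{lemma}\label{k4}
Let $S_1 = \{e_1, e_2, e_3\}$ and $S_2 = \{e_1 + e_2, \ e_2 + e_3, \ e_1 + e_2 + e_3\}$. The orders $1 \prec 2 \prec 3$ and $3 \prec 2 \prec 1$ are forbidden for the tour $(S_1, S_2)$.
\end{lemma}

\begin{proof}
Suppose a schedule lists $S_1$ as $a_1, a_2, a_3$ and $S_2$ as $b_1, b_2, b_3$, where $\{a_1, a_3\} = \{e_1, e_3\}$. The windows of the cyclic ordering $a_1, a_2, a_3, b_1, b_2, b_3$ include $S_1 - a_i + b_i$ and $S_2 - b_i + a_i$ for $i = 1$ and for $i = 3$.

If $S_1 - e_1 + b$ is a basis for some $b \in S_2$, then $b$ has a nonzero first coordinate, so $b \neq e_2 + e_3$. If $S_2 - b + e_1$ is a basis, then $b$ occurs in the expansion $e_1 = (e_2 + e_3) + (e_1 + e_2 + e_3)$, so $b \neq e_1 + e_2$. Both conditions together force $b = e_1 + e_2 + e_3$. By symmetry, the same holds with $e_3$ in place of $e_1$. Thus $b_1 = b_3$, a contradiction.
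\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For the tour of Lemma \ref{k4}, we have $\rho = 3$ and $\ell = 2$, and we may take $p = 1/3$. With $d = 31$, inequality \eqref{ineq} is equivalent to $63^3 \cdot 2^{31} < 3^{31}$. This holds because the left side is less than $5.4 \cdot 10^{14}$ and the right side exceeds $6.1 \cdot 10^{14}$. Lemma \ref{count} now gives a tour of length $62$ with no schedule, and we apply Theorem \ref{reduce}.
\end{proof}

\ssection{Graphic matroids}

The tour of Lemma \ref{k4} is not graphic in our sense, since one of its vectors has three nonzero coordinates. A slightly larger tour avoids this and gives the following counterpart of Theorem \ref{main}.

\begin{theorem}\label{graphs}
For every $k \geq 2304$, there is a simple graph whose edge set is partitioned into spanning trees $T_1, \ldots, T_k$ and whose cycle matroid has no cyclic ordering in which every $T_i$ is an interval.
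\end{theorem}

\begin{proof}
Consider the graphic tour in $\F^4$ formed by the following spanning trees on the vertices $0, 1, 2, 3, 4$:
\[
S_1 = \{01, 02, 03, 04\}, \qquad S_2 = \{01, 02, 24, 34\}, \qquad S_3 = \{03, 04, 12, 13\}.
\]
We claim that the order $1 \prec 2 \prec 3 \prec 4$ is forbidden. If it is not, there is a cyclic ordering
\[
01, \ 02, \ 03, \ 04, \ b_1, \ b_2, \ b_3, \ b_4, \ c_1, \ c_2, \ c_3, \ c_4,
\]
where the $b_i$ are the edges of $S_2$ and the $c_i$ are those of $S_3$. Each window is a spanning tree, so it meets every vertex and contains no triangle. We determine the $b_i$ and $c_i$ in three steps.

The window $\{02, 03, 04, b_1\}$ meets vertex $1$, so $b_1 = 01$. The window $\{b_2, b_3, b_4, c_1\}$ also meets vertex $1$, so $c_1 \in \{12, 13\}$. The window $\{c_2, c_3, c_4, 01\}$ does not contain the triangle $\{01, 03, 13\}$, so $c_1 \in \{03, 13\}$. Thus $c_1 = 13$.

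Next, the window $\{c_4, 01, 02, 03\}$ meets vertex $4$, so $c_4 = 04$. The window $\{b_4, c_1, c_2, c_3\}$ also meets vertex $4$, so $b_4 \in \{24, 34\}$. The window $\{04, b_1, b_2, b_3\}$ does not contain the triangle $\{02, 04, 24\}$, so $b_4 \in \{02, 24\}$. Thus $b_4 = 24$.

We now have $\{b_2, b_3\} = \{02, 34\}$ and $\{c_2, c_3\} = \{03, 12\}$. The window $\{03, 04, b_1, b_2\}$ meets vertex $2$, so $b_2 = 02$. The window $\{c_3, c_4, 01, 02\}$ meets vertex $3$, so $c_3 = 03$. But then the window $\{b_3, b_4, c_1, c_2\}$ is $\{34, 24, 13, 12\}$, which misses vertex $0$. This proves the claim.

We may therefore apply Lemma \ref{count} with $\rho = 4$, $\ell = 3$, $p = 1/24$ and $d = 768$, since
\[
2305 \cdot (23/24)^{192} < 2305 \, e^{-8} < 1.
\]
The result is a graphic tour of length $2304$ with no schedule. By Theorem \ref{reduce}, for every $k \geq 2304$ there is a graph $G$, possibly with parallel edges, and a partition of its edges into spanning trees $T_1, \ldots, T_k$ for which Conjecture \ref{conj} fails.

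Finally, we remove the parallel edges. The complete graph on $[2k]$ is an edge-disjoint union of Hamiltonian paths $P_1, \ldots, P_k$. Replace each vertex $v$ of $G$ by a copy $K_v$ of this complete graph, with vertices $(v, 1), \ldots, (v, 2k)$. Replace each edge $uv$ of $T_i$ by an \emph{outer} edge from $(u, i)$ to $(v, i)$. Parallel edges of $G$ lie in different trees, so the new graph $\widehat{G}$ is simple. Its edges are partitioned into spanning trees $\widehat{T}_1, \ldots, \widehat{T}_k$, where $\widehat{T}_i$ consists of the outer edges coming from $T_i$ and all the copies of $P_i$.

Suppose $\widehat{G}$ has a cyclic ordering in which every $\widehat{T}_i$ is an interval. Each edge lies in a fraction $1/k$ of the windows, so on average a window contains $\binom{2k}{2}/k = 2k - 1$ edges of $K_v$. A forest cannot contain more than this. Hence every window contains a spanning tree of every $K_v$, and its outer edges form a spanning tree of $G$. Now keep only the outer edges in the circular arrangement. The window of the new arrangement starting at an edge $f$ consists of the outer edges of the old window starting at $f$. We have found a cyclic ordering for $G$ in which every $T_i$ is an interval, a contradiction.
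\end{proof}

Every graphic counterexample must contain a $K_4$ minor, as we now show.

\begin{proposition}
Conjecture \ref{conj} holds for connected graphs with no $K_4$ minor, for every $k$ and every prescribed order of the intervals.
\end{proposition}

\begin{proof}
It suffices to show that every tour $(T_1, \ldots, T_k)$ of spanning trees of a connected simple graph $G$ with no $K_4$ minor has a schedule. We use induction on the number of vertices, the case of one vertex being trivial. By a theorem of Dirac \cite{dirac}, a simple graph of minimum degree at least $3$ has a $K_4$ minor. So $G$ has a vertex $v$ of degree $1$ or $2$. Let $G'$ be obtained by deleting $v$ and, if $v$ has two neighbors $u$ and $w$, adding the edge $uw$ when it is absent. Then $G'$ is a connected simple minor of $G$.

If $v$ is a leaf of $T_i$, let $T_i' = T_i - v$. Otherwise, form $T_i'$ by replacing the two edges of $T_i$ at $v$ with $uw$, and call this occurrence of $uw$ a \emph{substitute}. By induction, $(T_1', \ldots, T_k')$ has a schedule, and we may assume its labels are positive.

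Choose a neighbor $z_i$ of $v$ for each $i$ as follows. If $v$ is a leaf of $T_i$, let $z_i$ be its neighbor in $T_i$. For all other indices, we require $z_i = z_{i+1}$. This can be arranged by copying the value from the next index at which $v$ is a leaf, or by taking all the $z_i$ equal if there is no such index. In $T_i$, give the edge $vz_i$ the label $0$. If $T_i$ has a second edge at $v$, give it the label of the substitute. All other edges keep their labels.

Consider the list $W_j$ for the pair $T_i, T_{i+1}$. If $j < 0$, it is $T_i$. If $j \geq 0$, compare it with the corresponding list $W_j'$, which is a spanning tree of $G'$ and so contains at most one substitute. If $W_j'$ contains no substitute, then $W_j$ is $W'_j$ with the pendant edge $vz_{i+1}$ added. If it contains one, then $W_j$ is obtained by replacing the substitute with $vz_{i+1}$ and the edge from $v$ to its other neighbor. Here we use $z_i = z_{i+1}$ when the substitute comes from $T_i'$. In each case $W_j$ is a spanning tree of $G$.
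\end{proof}

\ssection{Lattice path matroids}

We close with the matroids studied in \cite{schweig}. Let $\alpha$ and $\omega$ be paths of $n$ north and east steps, each with $r \geq 1$ north steps, such that $\alpha$ never goes below $\omega$. Write $\alpha_i$ and $\omega_i$ for the numbers of north steps among their first $i$ steps. The \emph{lattice path matroid} $\mathcal{M}(\alpha, \omega)$ of \cite{bdn} has ground set $[n]$, and its bases are the $r$-sets $B$ with
\[
\omega_i \leq |B \cap [i]| \leq \alpha_i \quad \text{for all } i.
\]
It is shown in \cite{bdn} that these bases are the transversals of the intervals $[a_1, w_1], \ldots, [a_r, w_r]$, where $a_j$ and $w_j$ are the positions of the $j^{th}$ north steps of $\alpha$ and $\omega$.

A matroid of rank $r$ on $n$ elements is \emph{uniformly dense} if $r|Y| \leq n \rk(Y)$ for every subset $Y$. Kajitani, Ueno and Miyano \cite{kum} observed that this is necessary for the existence of a cyclic ordering, and conjectured that it is sufficient. Sufficiency was proved in \cite{ht} when $n$ and $r$ are coprime, and in \cite{mcguinness} for paving matroids.

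\begin{theorem}
Conjecture \ref{conj} holds for every lattice path matroid. Moreover, a lattice path matroid has a cyclic ordering if and only if it is uniformly dense.
\end{theorem}

\begin{proof}
The first statement follows as in the case of two bases of a transversal matroid \cite{gabow}. List each of the given bases in increasing order. The $j^{th}$ element of any basis lies in $[a_j, w_j]$, and a window contains exactly one $j^{th}$ element for each $j$. So every window is a transversal.

For the second statement, suppose first that a cyclic ordering exists. Each element of a set $Y$ lies in $r$ of the $n$ windows, and each window contains at most $\rk(Y)$ elements of $Y$. Thus $r|Y| \leq n \rk(Y)$.

Conversely, suppose $\mathcal{M}(\alpha, \omega)$ is uniformly dense. Since $\rk([i]) = \alpha_i$ and $\rk([n] \setminus [i]) = r - \omega_i$, we have $\omega_i \leq ir/n \leq \alpha_i$. It follows that $B$ is a basis whenever
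\begin{equation}\label{thin}
\lfloor ir/n \rfloor \leq |B \cap [i]| \leq \lceil ir/n \rceil \quad \text{for all } i.
\end{equation}
This is the unit-distance condition satisfied by the paths in the thin vertex of \cite{schweig} for the monomial $(x_1 x_2 \cdots x_n)^r$. That vertex repeats each of its bases $g = \gcd(n, r)$ times, so we separate the copies by shifting.

Write $n = gn'$ and $r = gr'$. For $0 \leq q < g$ and $0 \leq s < n'$, place the element $qn' + s + 1$ at position $sr + q$ of $\mathbb{Z}/n\mathbb{Z}$. These positions are distinct. Indeed, the position determines $q$ modulo $g$, and then determines $s$ because $r'$ is invertible modulo $n'$.

The element $qn' + s + 1$ belongs to the window ending at position $t$ exactly when $t$ is congruent modulo $n$ to one of the $r$ integers
\[
q + sr, \ \ q + sr + 1, \ \ \ldots, \ \ q + (s+1)r - 1.
\]
For fixed $q$, these runs of integers follow one another without gaps as $s$ increases. All $n'$ of them together have length $n'r = r'n$, so they contribute exactly $r'$ elements to each window. The first $s$ of them have length $sr$, so they contribute either $\lfloor sr/n \rfloor$ or $\lceil sr/n \rceil$ elements. For $i = qn' + s$, each window therefore contains either $qr' + \lfloor sr/n \rfloor$ or $qr' + \lceil sr/n \rceil$ elements of $[i]$. Since $ir/n = qr' + sr/n$, this is \eqref{thin} for $i < n$, and the case $i = n$ is immediate. Hence every window is a basis.
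\end{proof}

\begin{thebibliography}{99}

\bibitem{bjm}
K. B\'erczi, \'A. J\'anosik, and B. M\'atrav\"olgyi.
Cyclic ordering of split matroids.
\emph{Electron. J. Combin.}, 33(1):P1.20, 2026. arXiv:2411.01061.

\bibitem{bms}
K. B\'erczi, B. M\'atrav\"olgyi, and T. Schwarcz.
Reconfiguration of basis pairs in regular matroids.
In \emph{Proceedings of the 56th Annual ACM Symposium on Theory of Computing}, 2024.

\bibitem{bonin}
J. Bonin.
Basis-exchange properties of sparse paving matroids.
\emph{Adv. in Appl. Math.}, 50:6--15, 2013.

\bibitem{bdn}
J. Bonin, A. de Mier, and M. Noy.
Lattice path matroids: enumerative aspects and Tutte polynomials.
\emph{J. Combin. Theory Ser. A}, 104:63--94, 2003.

\bibitem{brualdi}
R. A. Brualdi.
Comments on bases in dependence structures.
\emph{Bull. Austral. Math. Soc.}, 1:161--167, 1969.

\bibitem{cm}
R. Cordovil and M. L. Moreira.
Bases-cobases graphs and polytopes of matroids.
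\emph{Combinatorica}, 13:157--165, 1993.

\bibitem{dirac}
G. A. Dirac.
A property of 4-chromatic graphs and some remarks on critical graphs.
\emph{J. London Math. Soc.}, 27:85--92, 1952.

\bibitem{gabow}
H. Gabow.
Decomposing symmetric exchanges in matroid bases.
\emph{Math. Programming}, 10:271--276, 1976.

\bibitem{ht}
J. van den Heuvel and S. Thomass\'e.
Cyclic orderings and cyclic arboricity of matroids.
\emph{J. Combin. Theory Ser. B}, 102:638--646, 2012.

\bibitem{ks}
N. Kahale and L. J. Schulman.
Bounds on the chromatic polynomial and on the number of acyclic orientations of a graph.
\emph{Combinatorica}, 16:383--397, 1996.

\bibitem{kum}
Y. Kajitani, S. Ueno, and H. Miyano.
Ordering of the elements of a matroid such that its consecutive $w$ elements are independent.
\emph{Discrete Math.}, 72:187--194, 1988.

\bibitem{larson}
M. Larson.
Counterexamples to two conjectures about matroids.
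arXiv:2607.02208, 2026.

\bibitem{mcguinness}
S. McGuinness.
Cyclic orderings of paving matroids.
\emph{Electron. J. Combin.}, 31(4):P4.9, 2024.

\bibitem{nr}
J. Ne\v{s}et\v{r}il and V. R\"odl.
On a probabilistic graph-theoretical method.
\emph{Proc. Amer. Math. Soc.}, 72:417--421, 1978.

\bibitem{oxley}
J. Oxley.
\emph{Matroid Theory}, second edition.
Oxford University Press, 2011.

\bibitem{schweig}
J. Schweig.
Toric ideals of lattice path matroids and polymatroids.
\emph{J. Pure Appl. Algebra}, 215:2660--2665, 2011.

\end{thebibliography}

\end{document}
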